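\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\BB{{\mathcal B}}
\def\LL{{\mathcal L}}
\def\fg{{\mathfrak g}}
\def\fb{{\mathfrak b}}
\def\fn{{\mathfrak n}}
\def\git{/\!\!/}
\def\tX{\widetilde X}

\begin{document}

\title{Effective nonvanishing on quotients of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semisimple group, and let $X$ be a GIT quotient of a product of flag varieties of $G$, either by $G$ or by a Levi subgroup. We show that every nef Cartier divisor on $X$ has a nonzero section. This proves the Ambro--Kawamata conjecture for these varieties, in every type and dimension. It follows that the saturation theorem of Knutson and Tao holds for any group, provided that the line bundle defined by the highest weights descends to the quotient. For regular weights we prove Fulton's conjecture under the same hypothesis.
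\end{abstract}

\maketitle

\section{Introduction}

The base point free theorem produces sections of all large multiples of a divisor, but says nothing about the divisor itself. Ambro~\cite{A1} and Kawamata~\cite{Ka} conjectured that no multiple is needed: if $(X,B)$ is a projective klt pair and $H$ is a nef Cartier divisor with $H-K_X-B$ nef and big, then $H^0(X,H)\neq0$. Kawamata proved this when $H$ has numerical dimension at most two. Beyond that there are partial results for threefolds~\cite{Ka,Ho}, and results for special classes, such as quasi-smooth Fano and Calabi--Yau weighted complete intersections~\cite{PST} and hyperk\"ahler manifolds~\cite{J}. The conjecture is open even for Fano manifolds.

This paper treats the GIT quotients of products of flag varieties. They are of Fano type~\cite{BGLM}, so the conjecture applies to every nef Cartier divisor on them. Here sections are tensor product invariants, and the conjecture becomes a question of saturation. In type~A it follows from the theorem of Knutson and Tao~\cite{KT}, and in type~D from the recent saturation theorem for even spin groups~\cite{O}. In general the saturation theorems reach only a multiple of the divisor. The factor is $2$ for symplectic and odd orthogonal groups, by Belkale and Kumar~\cite{BK}. For an arbitrary simple group Kapovich and Millson~\cite{KM2} obtained the factor $k^2$, where $k$ is the least common multiple of the coefficients of the highest root; for $E_8$ this is $3600$.

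We now state the results. Throughout, $G$ is a simply connected complex semisimple group, and $Y=G/P_1\times\dots\times G/P_s$ for some parabolic subgroups $P_i$.

\begin{theorem}\label{thm:main}
Let $M$ be a Levi subgroup of $G$, for instance $G$ itself or a maximal torus. Let $X=Y\git M$ be the quotient defined by an ample $M$-linearized line bundle, and assume that $X$ is nonempty. Then there is a point $x\in X$ such that every nef Cartier divisor on $X$ has a section which does not vanish at~$x$.
\end{theorem}

Given dominant weights $\lambda_1,\dots,\lambda_s$, choose the $P_i$ so that these weights define an ample line bundle $L$ on $Y$, and put
\[
c(n)=\dim\,(V_{n\lambda_1}\otimes\dots\otimes V_{n\lambda_s})^G=\dim H^0(Y,L^n)^G .
\]
We say that $L$ {\em descends} if its restriction to the semistable locus $Y^{ss}$ is equivariantly isomorphic to the pullback of a line bundle on $Y\git G$. By Kempf's lemma~\cite[Th\'eor\`eme~2.3]{DN}, this means that the stabilizers of the closed orbits in $Y^{ss}$ act trivially on the fibers of~$L$. Explicit lattice conditions for descent were found by Kumar~\cite{Ku} for torus quotients, and by Bushek~\cite{Bu} for triples of flags.

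\begin{theorem}\label{thm:sat}
If $L$ descends and $c(n)\ne0$ for some $n\geq1$, then $c(1)\neq0$.
\end{theorem}

\begin{theorem}\label{thm:fulton}
Suppose that the $\lambda_i$ are regular and that $L$ descends. If $c(1)=1$, then $c(n)=1$ for all $n\geq1$.
\end{theorem}

In type~A the conclusion of Theorem~\ref{thm:fulton} is Fulton's conjecture, proved by Knutson, Tao and Woodward~\cite{KTW}. Its literal extension to other groups is false. Belkale, Kumar and Ressayre~\cite{BKR} proved a different extension, in which the hypothesis $c(1)=1$ is replaced by a condition from Schubert calculus.

All three proofs work by degeneration. We arrange $s$ flags around a circle, join neighboring flags by galleries, and let consecutive flags of the resulting closed chain collide. On the quotient the collisions form an anticanonical divisor. The main step is to show that we can go on colliding flags, without losing stability, until no moduli are left. A section at such a rigid configuration then extends to the whole quotient, by a vanishing theorem of Ambro and Fujino.

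Closed chains of flags are not new. They are a cyclic version of the brick varieties of Escobar~\cite{E}, whose anticanonical boundaries are discussed in~\cite{BGS}, and their open strata appear in the work of Shende, Treumann and Zaslow~\cite{STZ}. Positive structures on configurations of flags, which also depend on a cyclic order, were studied by Goncharov and Shen~\cite{GS}.

We should say what is not proved here. We have no result for divisors which are not Cartier. In particular we do not settle the conjecture of Kapovich and Millson~\cite{KM1} that, in the simply laced types, descent may be weakened in Theorem~\ref{thm:sat} to the condition that $\sum\lambda_i$ lie in the root lattice.

Section~\ref{sec:chains} defines closed chains and computes their canonical class. Section~\ref{sec:quotient} passes to the quotient. In Section~\ref{sec:vertices} we find the rigid configurations, and in Section~\ref{sec:proofs} we prove the three theorems.

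\section{Closed chains of flags}\label{sec:chains}

\subsection{Notation}
Let $\BB$ be the variety of Borel subgroups of $G$, whose points we call flags. Let $N=\dim\BB$ and let $r$ be the rank, so that $\dim G=2N+r$. A weight $\lambda$ defines a $G$-linearized line bundle $\LL_\lambda$ on $\BB$, ample when $\lambda$ is regular dominant, and $\omega_\BB=\LL_{-2\rho}$. For a flag $F_j$ we write $B_j$ for its stabilizer, $\fb_j$ for the Lie algebra of $B_j$, and $\fn_j$ for the nilradical. Under the Killing form, $\fn_j=\fb_j^\perp$.

For a simple reflection $\sigma$, let $Z_\sigma\subset\BB\times\BB$ consist of the pairs of flags which are equal or in relative position $\sigma$. The first projection makes $Z_\sigma$ a $\PP^1$-bundle over $\BB$, and the diagonal $\delta$ is a section.

\subsection{Definition of closed chains}\label{sec:def}
Adding factors $G/G$ to $Y$, we may assume that $s\geq3$. Put $m=sN$, and let $(\sigma_1,\dots,\sigma_m)$ be a reduced word for the longest element of the Weyl group, repeated $s$ times. The variety of {\em chains}
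\[
Z=\{(F_0,\dots,F_m)\mid (F_{j-1},F_j)\in Z_{\sigma_j}\text{ for }1\le j\le m\}
\]
is an iterated $\PP^1$-bundle over $\BB$. The divisors $Z_j=\{F_{j-1}=F_j\}$ have simple normal crossings, and we write $Z_J=\bigcap_{j\in J}Z_j$. We write $\LL_\lambda^{(j)}$ for the pullback of $\LL_\lambda$ by $F_j$.

Let $C\subset Z$ be the subscheme of {\em closed chains}, defined by $F_0=F_m$. Put $D_j=Z_j\cap C$, $D_J=Z_J\cap C$ and $D=\sum_j D_j$. There is a $G$-equivariant map
\[
\pi:C\to\BB^s,\qquad \pi(F_0,\dots,F_m)=(F_N,F_{2N},\dots,F_{sN}).
\]
It identifies $C\setminus D$ with the open set where cyclically consecutive flags are opposite.

\subsection{The canonical class}
The scheme $C$ is singular in general. However, the singularities occur only where all the flags are fixed by a common unipotent subgroup. Let $C^{0}\subset C$ be the open set where $\bigcap_j\fn_j=0$, or equivalently $\sum_j\fb_j=\fg$.

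\begin{prop}\label{prop:snc}
The scheme $C^0$ is smooth of dimension $m$, and each $D_J\cap C^0$ is empty or smooth of codimension $|J|$. The bundle $\omega_{C^0}(D)$ has a $G$-invariant section $\Omega$ without zeros.
\end{prop}

\begin{proof}
Take a point of $D_J\cap C^0$ and an element $x\in\fb_k$. Applying $\exp(tx)$ to $F_{k+1},\dots,F_m$, and leaving $F_0,\dots,F_k$ alone, gives a curve in $Z_J$. Along this curve $F_0$ is fixed and $F_m$ has velocity $x\bmod\fb_m$. Since the $\fb_k$ span $\fg$, the map $(F_0,F_m):Z_J\to\BB\times\BB$ is transverse to the diagonal at our point. This proves the first statement.

On $Z_\sigma$, the bundle $\omega_{Z_\sigma/\BB}(\delta)\otimes p_2^*\LL_\rho$ has degree zero on the fibers of $p_1$, and restricts to $\LL_\rho$ on $\delta$. Hence
\[
\omega_{Z_\sigma/\BB}(\delta)=p_1^*\LL_\rho\otimes p_2^*\LL_{-\rho}.
\]
Multiplying these along the chain, together with $\omega_\BB$, gives
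\[
\omega_Z\Big(\sum_jZ_j\Big)=\LL^{(0)}_{-\rho}\otimes\LL^{(m)}_{-\rho}.
\]
This is the usual formula for Bott--Samelson varieties~\cite[\S2.2]{BrK}. It holds equivariantly, because $G$ has no nontrivial characters. The normal bundle of $C^0$ in $Z$ is the pullback of the tangent bundle of $\BB$, whose determinant is $\LL_{2\rho}$. By adjunction, $\omega_{C^0}(D)$ is equivariantly trivial.
\end{proof}

\section{The quotient and its boundary}\label{sec:quotient}

In this section and the next, $L$ is the ample bundle on $Y$ with weights $\lambda=(\lambda_1,\dots,\lambda_s)$, and $X=Y\git G$ is assumed nonempty.

\subsection{Choice of stability}\label{sec:stability}
For flags the Hilbert--Mumford criterion takes the following form~\cite{BS}. Given a tuple of flags, a test flag $F$ and a fundamental coweight $\varpi$, form the number
\begin{equation}\label{eq:HM}
\sum_i\langle\lambda_i,w_i\varpi\rangle,
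\end{equation}
where $w_i$ is the position of $F$ relative to the $i$-th flag. The tuple (or its image in $Y$) is semistable if and only if all these numbers are $\leq0$, and stable if and only if they are all $<0$. As functions of $\lambda$, the expressions~\eqref{eq:HM} range over finitely many nonzero linear forms.

The tuples of rational dominant weights which admit a semistable point form a convex cone, and this cone has nonempty interior. Indeed it contains $(\rho,\rho,2\rho,0,\dots)$ and $(\rho,\rho,2\rho-\alpha,0,\dots)$ for each simple root $\alpha$, as well as each tuple with dual weights in two places and zero elsewhere. These tuples span the whole space.

So we can choose a rational point $\lambda'$ in the interior of the cone at which none of the forms~\eqref{eq:HM} vanishes. We take it so close to $\lambda$ that each form which is nonzero at $\lambda$ has the same sign at $\lambda'$. The semistable locus $U\subset\BB^s$ for $\lambda'$ is then nonempty, consists of stable points, and maps into $Y^{ss}$.

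Now regard $C$ as a closed subset of $\BB^m$, with coordinates $F_1,\dots,F_m$. Give $F_{iN}$ the weight $\lambda_i'$, and give every other flag the weight $\epsilon\rho$. For small rational $\epsilon>0$, the same criterion shows that the stable and semistable loci of $C$ both equal
\[
C^{s}=\pi^{-1}(U).
\]
Stabilizers in $C^s$ are finite, so $C^s\subset C^0$. By Proposition~\ref{prop:snc}, $C^s$ is smooth and $C^s\setminus D$ is dense in it. Thus $C^s$ is irreducible and birational to $\BB^s$. The geometric quotient
\[
\tX=C^s/G
\]
is a normal projective variety. By construction, it carries an ample line bundle whose pullback to $C^s$ is a tensor product of bundles $\LL_\mu^{(j)}$.

\subsection{The map to $X$}
We will use the following standard fact twice.

\begin{lemma}\label{lem:field}
Let $G$ act on a normal irreducible variety $V$ with a good quotient $V\git G$. Then $V\git G$ is normal, and its function field is algebraically closed in $\CC(V)$.
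\end{lemma}

\begin{proof}
We may assume that $V=\operatorname{Spec}R$. An element of $\CC(V)$ which is integral over $R^G$ lies in $R$ and has a finite orbit, so it lies in $R^G$ because $G$ is connected. An element which is algebraic over $R^G$ becomes integral after multiplication by a nonzero element of $R^G$.
\end{proof}

The dominant map $C^s\to Y^{ss}$ induces a surjection $f:\tX\to X$. The field $\CC(X)$ is algebraically closed in $\CC(Y)$, which is algebraically closed in $\CC(\BB^s)=\CC(C^s)$. Since $X$ is normal, we conclude that
\begin{equation}\label{eq:stein}
f_*\OO_{\tX}=\OO_X.
\end{equation}

\subsection{Strata}
By a {\em stratum} of $\tX$ we mean a subvariety $S=E/G$, where $E$ is a connected component of some $D_J\cap C^s$. We allow $J=\emptyset$. Put $E^\circ=E\setminus\bigcup_{j\notin J}D_j$ and $S^\circ=E^\circ/G$. By Proposition~\ref{prop:snc}, $S$ is irreducible and projective, $S^\circ$ is dense in it, and $S\setminus S^\circ$ is a union of smaller strata. Moreover
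\begin{equation}\label{eq:dim}
\dim S=m-|J|-2N-r.
\end{equation}
A stratum of dimension zero will be called a {\em vertex}. Let $\Delta\subset\tX$ be the reduced image of $D\cap C^s$.

\begin{prop}\label{prop:lc}
The pair $(\tX,\Delta)$ is log canonical, and $K_{\tX}+\Delta\sim0$. If $\dim\tX>0$, every vertex is a log canonical center.
\end{prop}

\begin{proof}
The vector fields given by a basis of $\fg$ are tangent to each $D_j$ and are everywhere independent on $C^s$. Contract $\Omega$ with all of them. The result is an invariant form which is killed by the orbit directions, so it is the pullback of a rational form $\eta$ of top degree on $\tX$.

Let $x\in C^s$ have stabilizer $\Gamma$. By Luna's slice theorem~\cite{Lu} there is a smooth $\Gamma$-stable slice $A$ through $x$ such that $G\times^\Gamma A\to C^s$ and $A/\Gamma\to\tX$ are \'etale. The divisor $D|_A$ has simple normal crossings, and the pullback of $\eta$ generates $\omega_A(D|_A)$.

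Let $P'$ be a prime divisor of $A$ which lies over $P\subset\tX$ with ramification index $e$. Then
\[
\operatorname{ord}_{P'}(\eta)+1=e\,(\operatorname{ord}_P(\eta)+1).
\]
The left side is $0$ if $P'\subset D$, and is $1$ otherwise. So $\operatorname{div}(\eta)=-\Delta$, and $K_{\tX}+\Delta$ pulls back to $K_A+D|_A$. The same formula holds for all divisorial valuations, so log discrepancies over $A$ and over $\tX$ differ by positive factors~\cite[Proposition~5.20]{KoM}. Hence the pair is log canonical.

If $x$ lies over a vertex, then $x$ is a transverse intersection of $\dim A$ components of $D|_A$. It is therefore the center of a divisor of log discrepancy zero, and so is its image.
\end{proof}

\section{Holonomy and the existence of vertices}\label{sec:vertices}

Nothing so far guarantees that any collision is compatible with stability. To prove this we carry a line bundle once around the chain.

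\subsection{The holonomy of a stratum}
The pairs of flags in relative position exactly $\sigma$ form a single $G$-orbit. The stabilizer of such a pair acts by the same character on the fibers of $p_1^*\LL_\mu$ and $p_2^*\LL_{\sigma\mu}$. So these bundles are equivariantly isomorphic on the orbit, and we fix such an isomorphism for each $\sigma$ and $\mu$.

Let $S=E/G$ be a stratum, where $E$ is a component of $D_J\cap C^s$. Given a weight $\mu=\mu_0$, put $\mu_j=\mu_{j-1}$ for $j\in J$, and $\mu_j=\sigma_j\mu_{j-1}$ for $j\notin J$. Then $\mu_m=w\mu$, where $w$ is a product of $m-|J|$ reflections which does not depend on $\mu$. On $E^\circ$ we obtain equivariant isomorphisms
\begin{equation}\label{eq:hol}
\LL^{(0)}_{\mu}\cong\LL^{(1)}_{\mu_1}\cong\dots\cong\LL^{(m)}_{\mu_m}=\LL^{(0)}_{w\mu}.
\end{equation}

\begin{prop}\label{prop:hol}
\begin{enumerate}
\item If $w$ fixes a nonzero weight, then $S^\circ$ carries a nonconstant invertible function.
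\item Otherwise, $\dim S$ is even and $S^\circ$ contains no complete curve.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $w\mu=\mu\neq0$. The composite~\eqref{eq:hol} is then multiplication by an invariant invertible function $u$ on $E^\circ$. We show that $u$ is not constant.

Fix a chain $F=(F_j)\in E^\circ$, and let $\chi_j$ be the character by which $B_j$ acts on the fiber of $\LL_{\mu_j}$ at $F_j$. Choose nonzero vectors $e_j$ in these fibers which correspond under~\eqref{eq:hol}, so that $e_m=u(F)e_0$. Given elements $b_j\in B_j$ with $b_1\cdots b_m=1$, define a new closed chain by
\[
F'_0=F_0,\qquad F'_j=b_1\cdots b_jF_j .
\]
Since $(F'_{j-1},F'_j)=b_1\cdots b_{j-1}(F_{j-1},F_j)$, the relative positions are unchanged, and $F'\in E^\circ$ if the $b_j$ are near $1$. By equivariance, the $j$-th isomorphism in~\eqref{eq:hol} for the new chain sends $b_1\cdots b_{j-1}e_{j-1}$ to
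\[
b_1\cdots b_{j-1}e_j=\chi_j(b_j)^{-1}\,b_1\cdots b_je_j.
\]
Therefore $u(F')=u(F)\prod_j\chi_j(b_j)^{-1}$.

The multiplication map $\prod_jB_j\to G$ is smooth at the identity, because $\sum\fb_j=\fg$. So if $u$ were constant, we would have $\sum_j d\chi_j(x_j)=0$ whenever $x_j\in\fb_j$ and $\sum_j x_j=0$. There would then be a linear form on $\fg$ whose restriction to each $\fb_j$ is $d\chi_j$. This form is nonzero and vanishes on every $\fn_j$, so the Killing form turns it into a nonzero element of $\bigcap_j\fb_j$. This is impossible, as $F$ has finite stabilizer.

(2) Now $w$ is an orthogonal transformation without the eigenvalue $1$, so $\det w=(-1)^r$. Hence $m-|J|\equiv r\pmod2$, and $\dim S$ is even by~\eqref{eq:dim}.

The image of $1-w$ has finite index in the weight lattice. So~\eqref{eq:hol} shows that each $\LL_\mu^{(j)}$ has a positive power which is equivariantly trivial on $E^\circ$. The ample bundle of Section~\ref{sec:stability} is therefore torsion on $S^\circ$, which excludes complete curves.
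\end{proof}

\begin{prop}\label{prop:vertex}
Every stratum contains a vertex.
\end{prop}

\begin{proof}
Let $S$ be minimal among the strata contained in the given one. Then $S^\circ=S$ is projective, so it has no nonconstant regular function. By Proposition~\ref{prop:hol} it contains no complete curve. So it is a point.
\end{proof}

\subsection{Example}
Let $G=SL_2$ and $s=4$. A closed chain is just four points $F_1,\dots,F_4$ of $\PP^1$, and $\tX=\PP^1$. On the open stratum $w=1$, and for the fundamental weight the function $u$ is, up to a constant and inversion, the cross-ratio
\[
\frac{(F_1-F_2)(F_3-F_4)}{(F_2-F_3)(F_4-F_1)}.
\]
Its zero and its pole are the two vertices. The zero is represented by whichever of the collisions $F_1=F_2$ and $F_3=F_4$ is stable. Thus the vertices depend on the choice of $\lambda'$, although their existence does not.

\section{Proofs of the theorems}\label{sec:proofs}

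\subsection{Extension of sections}
We need the following case of the vanishing theorem for quasi-log varieties; see \cite[Theorem~4.4]{A2} or \cite[Theorem~6.3.5]{F}.

\begin{thm}[Ambro, Fujino]\label{thm:AF}
Let $(V,\Delta)$ be a projective log canonical pair with $K_V+\Delta\sim_\QQ0$. Let $g:V\to V'$ be a morphism to a projective variety, with $g_*\OO_V=\OO_{V'}$. Let $W\subset V'$ be a union of images of log canonical centers, with its reduced structure. Then $H^1(V',\mathcal I_W\otimes H)=0$ for every ample line bundle $H$ on $V'$.
\end{thm}

\begin{prop}\label{prop:extend}
Let $g:\tX\to X'$ be a morphism to a projective variety, with $g_*\OO_{\tX}=\OO_{X'}$, and let $W$ be the set of images of the vertices. Then $W$ is nonempty, and for every ample line bundle $H$ on $X'$ the map
\[
H^0(X',H)\to\bigoplus_{p\in W}H|_p
\]
is surjective.
\end{prop}

\begin{proof}
This is trivial if $\tX$ is a point. Otherwise combine Propositions~\ref{prop:lc} and~\ref{prop:vertex} with Theorem~\ref{thm:AF}.
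\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
First let $M=G$. Let $x\in X$ be the image of a vertex, and let $H$ be a nef line bundle on $X$. A projective GIT quotient of a variety of Fano type is again of Fano type~\cite{BGLM}. So the base point free theorem~\cite[Theorem~3.3]{KoM} applies, and $H^n$ is globally generated for all large $n$. Let $h:X\to X'$ be the associated contraction, with $h_*\OO_X=\OO_{X'}$. Both $H^n$ and $H^{n+1}$ are pulled back from $X'$, so $H=h^*H'$ for an ample line bundle $H'$. By~\eqref{eq:stein} we may apply Proposition~\ref{prop:extend} to $h\circ f$. It gives a section of $H'$ which does not vanish at $h(x)$, as required.

Now let $M$ be the standard Levi subgroup with set of simple roots $I$. We show that $Y\git M$ is also a quotient by $G$. Put $R_n=H^0(Y,L^n)$. For some character $\chi$ of $M$ we have $Y\git M=\operatorname{Proj}\bigoplus_nR_n^{n\chi}$, where $R_n^{n\chi}$ is the space on which $M$ acts by $n\chi$. Let $\nu$ be $a$ times the sum of the fundamental weights outside $I$. We take $a$ so large that $\nu+\chi$ is positive on the simple coroots outside $I$, and that each Chevalley generator $e_i$ satisfies $e_i^{an+1}R_n=0$ for all $n$. This is possible because the weights of $R_n$ grow linearly in $n$. The formula of~\cite{PRV} gives
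\[
(V_{n(\nu+\chi)}^*\otimes V_{n\nu}\otimes R_n)^G\cong
\{v\in R_n\text{ of weight }n\chi\mid e_i^{\langle n\nu,\alpha_i^\vee\rangle+1}v=0\text{ for all }i\},
\]
and the right side is $R_n^{n\chi}$.

The left side is the space of invariant sections of the $n$-th power of an ample bundle on $G/P\times G/P^-\times Y$, where $P$ and $P^-$ are opposite parabolic subgroups meeting in $M$. Restriction to the fiber over the base point of the open orbit $G/M\subset G/P\times G/P^-$ is an injective homomorphism of graded rings into $\bigoplus_nR_n^{n\chi}$. It is bijective by comparison of dimensions. Hence $Y\git M\cong(G/P\times G/P^-\times Y)\git G$, and the first case applies.\qed

\subsection{Proof of Theorem~\ref{thm:sat}}
The quotient $X$ is nonempty, and $L$ descends to an ample line bundle $H$ on it. We have
\begin{equation}\label{eq:sections}
H^0(X,H)=H^0(Y^{ss},L)^G=H^0(Y,L)^G.
\end{equation}
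For the second equality, note that a suitable power of a section of $H$ lies in the ring $\bigoplus_nH^0(Y,L^n)^G$, whose $\operatorname{Proj}$ is $X$. So the section has no poles on $Y$. Now apply Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:fulton}}
If there are fewer than three weights, then $c(n)\leq1$ for all $n$ and there is nothing to prove. So we may assume that no factors were added in Section~\ref{sec:def}, and then $Y=\BB^s$.

\begin{lemma}\label{lem:connected}
For every stratum $S$, the map $f|_S$ is a composite $S\to X_S\to X$ with the following properties. The variety $X_S$ is normal and projective, the first map is surjective with connected fibers, and the second is finite and injective.
\end{lemma}

\begin{proof}
The stabilizer of a point of a closed orbit in $Y^{ss}$ is reductive and lies in a Borel subgroup, so it is diagonalizable. By the slice theorem, every stabilizer in $Y^{ss}$ is conjugate to a subgroup of one of these. So no nontrivial unipotent element fixes a semistable point, and $\pi^{-1}(Y^{ss})\subset C^0$.

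Write $S=E/G$, and let $\overline E$ be the connected component of $D_J\cap\pi^{-1}(Y^{ss})$ which contains $E$. It is smooth by Proposition~\ref{prop:snc}, so $E$ is dense in it. A fiber of $D_J\to Y$ is a product of fibers of Bott--Samelson maps, and these are connected for arbitrary words~\cite[Theorem~3.4.3]{BrK}. Hence the proper map $\overline E\to Y^{ss}$ has connected fibers. In its Stein factorization $\overline E\to Y_S\to Y^{ss}$, the variety $Y_S$ is normal, and the second map is finite and injective.

Put $X_S=Y_S\git G$. The finite map $X_S\to X$ is injective, since distinct closed orbits of $Y_S$ map to distinct closed orbits of $Y^{ss}$. By Lemma~\ref{lem:field}, $X_S$ is normal and $\CC(X_S)$ is algebraically closed in $\CC(Y_S)$, hence in $\CC(E)$. So $S\to X_S$ has connected fibers.
\end{proof}

Assume that $c(1)=1$. By~\eqref{eq:sections} and Proposition~\ref{prop:extend}, all the vertices have the same image $p\in X$. We claim that $X=\{p\}$.

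If not, choose a stratum $S$ which is minimal subject to $\dim f(S)>0$. Every smaller stratum maps to a point and contains a vertex, so it maps to $p$. We regard $p$ as a point of $X_S$. The preimage $S'\subset S$ of $X_S\setminus\{p\}$ is then contained in $S^\circ$, and it is proper over $X_S\setminus\{p\}$ with connected fibers.

In case (1) of Proposition~\ref{prop:hol}, a nonconstant invertible function on $S'$ descends to $X_S\setminus\{p\}$. Its divisors of zeros and of poles on $X_S$ are both nonzero, and both are supported at $p$, which is absurd.

In case (2), $S'$ contains no complete curve. So $S'\to X_S\setminus\{p\}$ is finite, and its target contains no complete curve either. A general hyperplane section of $X_S$ avoids $p$, so it must be finite. Thus $\dim S=\dim X_S=1$, whereas $\dim S$ is even.

This proves the claim. Since $X$ is a point, $c(n)\le1$ for all $n$. The powers of a nonzero invariant section of $L$ give $c(n)\geq1$.\qed

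\begin{remarks}
$\bullet$ Let $G=SL_n$, and suppose that $\sum\lambda_i$ is in the root lattice, so that $L$ is linearized for $PGL_n$. The stabilizer in $GL_n$ of a tuple of partial flags is the group of units of an algebra, and so is connected. At a semistable point it acts on the fiber of $L$ by a character of finite order, which must be trivial. So descent is automatic, and Theorem~\ref{thm:sat} becomes the theorem of Knutson and Tao.

$\bullet$ Descent cannot simply be dropped from Theorem~\ref{thm:sat}. The third tensor power of the vector representation of $SO_5$ has no invariant, although one appears when the weights are doubled; see~\cite{KM1}.

$\bullet$ Regularity of the weights is used in Theorem~\ref{thm:fulton} only through Lemma~\ref{lem:connected}. We do not know whether the theorem holds without it.
\end{remarks}

\end{document}
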